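\documentstyle[prb,preprint,aps]{revtex}
\begin{document}
\draft

\title{Staggered NMR relaxation of the Heisenberg ladder at low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $q_y=\pi$ part of the nuclear spin-lattice relaxation rate of the $S=1/2$
Heisenberg ladder is calculated for $T\to 0$. Magnon scattering theory gives
$T^{N^2/2}{\rm e}^{-N\Delta/T}$, where the integer $N$ is fixed by the edges of
the magnon band and increases in steps with the rung coupling. For
SrCu$_2$O$_3$, $N=2$, and $T^2{\rm e}^{-2\Delta/T}$ replaces the accepted form
$T{\rm e}^{-2\Delta/T}$. The amplitude, and the crossover between the two
forms, are found explicitly at weak rung coupling. At strong rung coupling we
prove that the $n$-magnon levels lie between $n$ times the exact band edges,
and that $N\Delta$ is the lowest activation energy possible for a local probe
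that is odd under exchange of the legs.
\end{abstract}

\vfill\eject

The magnetism of SrCu$_2$O$_3$ resides in nearly independent two-leg ladders of
Cu spins.\cite{azuma} The standard model for one such ladder is
\begin{equation}
H=J_1\sum_i\sum_{a=1,2}\vec S_{a,i}\cdot\vec S_{a,i+1}
+J_2\sum_i\vec S_{1,i}\cdot\vec S_{2,i},
\label{ham}
\end{equation}
with $J_1,J_2>0$. Its elementary excitation is a triplet magnon, odd under
exchange of the legs. The magnon energy $\epsilon(k)$ has its minimum $\Delta$
at $k=\pi$, with effective mass $m$, and we denote its maximum by $E_m$.

The susceptibility of SrCu$_2$O$_3$ gives $\Delta\approx 420$K, while an
Arrhenius fit to the $^{63}$Cu rate $1/T_1$ gives about
$700$K.\cite{azuma,ishida} Scattering of single thermal magnons, which has
$q_y=0$, would give the same gap for both.\cite{troyer} Sandvik, Dagotto and
Scalapino\cite{sds} argued from quantum Monte Carlo results that the difference
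is due to staggered processes, with $q_y=\pi$. Their analytic continuation
loses accuracy below $T\approx\Delta/2$, and they did not obtain a
low-temperature form for these processes.

Later work showed that magnon collisions can raise the activation energy of the
$q_y=0$ part to $3\Delta/2$.\cite{damle} For the staggered part, the conversion
of two magnons into one requires an energy $2\Delta$.\cite{sagi} Ivanov and
Lee\cite{ivanov} calculated its rate for $J_2\ll J_1$, treating the magnons as
free Majorana fermions,\cite{shelton} and found $T{\rm e}^{-2\Delta/T}$. Naef
and Wang\cite{naef} confirmed numerically that the staggered part is important
for Cu. They used the Ivanov-Lee form up to $J_2/J_1=2$, and found no staggered
relaxation at $J_2/J_1=5$, where the one- and two-magnon bands do not overlap.

Here we derive a single low-temperature law that covers all of these regimes:
\begin{equation}
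(1/T_1)_\pi\propto T^{N^2/2}\,{\rm e}^{-N\Delta/T},\qquad
N=\left\lceil {E_m\over E_m-\Delta}\right\rceil .
\label{law}
\end{equation}
Thus $N$ is the smallest integer with $N\Delta\le(N-1)E_m$. The isolated
couplings where equality holds are excluded. We first obtain (\ref{law}) from
low-density scattering theory, using two properties of the spectrum that are
stated below. We then calculate the amplitude in two limits, and show why the
free-fermion form fails as $T\to0$ even for weakly coupled chains. Finally, for
$J_2\gg J_1$, we give a mathematical proof of the two spectral properties and
of a sharp bound on the activation energy. That proof uses no scattering
theory.

Let $\vec M_i=\vec S_{1,i}+\vec S_{2,i}$ and
$\vec D_i=\vec S_{1,i}-\vec S_{2,i}$. The even and odd parts of the hyperfine
field relax the nucleus independently. With an on-site coupling $A$ and a
transferred coupling $B$, one component of the odd part is
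${\cal O}={1\over2}(A-B)D^z_0+{1\over2}B(D^z_1+D^z_{-1})$. We take the Zeeman
energies to be small compared with $T$. Then $(1/T_1)_\pi$ is proportional to
$S(0)$, where
\begin{equation}
S(\omega)=\int dt\,{\rm e}^{i\omega t}\langle{\cal O}(t){\cal O}(0)\rangle .
\end{equation}
We set $\hbar=k_B=1$ and measure energies from the ground state.

The two spectral properties are the following.
(i) Up to energies slightly above $N\Delta$ the excitations consist of magnons,
and the $n$-magnon states, bound states included, lie in $[n\Delta,nE_m]$.
(ii) There is no resonance or bound state exactly at a threshold $n\Delta$,
$2\le n\le N$. In particular, the scattering lengths $a_S$ of two magnons with
total spin $S=0,1,2$ are finite.
We examine both properties below at weak and at strong rung coupling. For the
cuprate couplings $E_m>2\Delta$, so that $N=2$. There we rely on numerical
work, which finds two-magnon bound states only for total momenta above about
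$0.35\pi$, far from the bottom of the continuum.\cite{schmidt} A violation of
(ii) would require a fine tuning of $J_2/J_1$.

The operator ${\cal O}$ changes the magnon number by an odd integer, and at
$\omega=0$ it connects states of equal energy. By (i), bands with different
$n\le N-1$ are separated by at least
\begin{equation}
\delta=(N-1)\Delta-(N-2)E_m>0 .
\label{delta}
\end{equation}
The cheapest process therefore converts $N$ slow magnons into $N-1$ fast ones,
or the reverse. The two directions contribute equally by detailed balance. In
the expansion in the magnon density\cite{essler} all lower terms vanish near
$\omega=0$, so that the leading term has no disconnected parts to be
subtracted. It is
\begin{equation}
S(0)=2{\rm e}^{-N\Delta/T}\sum_\chi\int\limits_{k_1<\cdots<k_N}
\prod_j{dk_j\over2\pi}\,{\rm e}^{-k_j^2/2mT}\;
2\pi\langle k,\chi|{\cal O}\,\delta(H-E_k)\,{\cal O}|k,\chi\rangle .
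\label{virial}
\end{equation}
Here the momenta are measured from $\pi$, and $\chi$ runs over the $3^N$ spin
states.

Consider the wave function of well separated magnons at $x_1<\cdots<x_N$, with
the spins labeled in the same order. It obeys the free Schr\"odinger equation.
When two neighbors of total spin $S$ approach each other, it is proportional to
$x_{j+1}-x_j-a_S$. For thermal momenta $k|a_S|\to0$, and this becomes a
hard-wall condition for every $S$. This is the total reflection of slow magnons
noted by Damle and Sachdev.\cite{damle} The normalized scattering states thus
tend to $\det({\rm e}^{ik_jx_l})\chi$. At distances short compared with the
thermal wavelength,
\begin{equation}
\det({\rm e}^{ik_jx_l})\to
i^{N(N-1)/2}\,{{\cal V}(k){\cal V}(x)\over G_N},\qquad
{\cal V}(x)=\prod_{j<l}(x_l-x_j),\quad G_N=\prod_{j=1}^{N-1}j!\,.
\end{equation}
In this region the kinetic energy can be neglected. The exact state therefore
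matches, up to a phase, onto $[{\cal V}(k)/G_N]\Psi_\chi$, where $\Psi_\chi$ is
the solution of $H\Psi=N\Delta\Psi$ that grows as ${\cal V}(x)\chi$. By (ii)
there is no more slowly growing solution, which could enter at a lower order in
$k$. Only this region matters in (\ref{virial}), because fewer than $N$ slow
magnons near the nucleus cannot make an energy-conserving transition. The
remaining integral is Mehta's,\cite{mehta}
\begin{equation}
\int\limits_{k_1<\cdots<k_N}\prod_j{dk_j\over2\pi}\,{\rm e}^{-k_j^2/2mT}\,
{\cal V}(k)^2={G_N\,(mT)^{N^2/2}\over(2\pi)^{N/2}} ,
\end{equation}
and we obtain, for $T\to0$,
\begin{equation}
S(0)\simeq{2\Gamma_N\,(mT)^{N^2/2}\over(2\pi)^{N/2}G_N}\,{\rm e}^{-N\Delta/T},
\qquad
\Gamma_N=2\pi\sum_\chi
\langle\Psi_\chi|{\cal O}\,\delta(H-N\Delta)\,{\cal O}|\Psi_\chi\rangle .
\label{main}
\end{equation}
This is (\ref{law}), with an amplitude given by zero-temperature matrix
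elements. The same determinant suppresses local correlations in the strongly
repulsive Bose gas,\cite{gangardt} and the case $N=2$ has a one-component
analog in the Ising chain.\cite{steinberg}

For $N=2$ the final state is one magnon with momentum $\pi\pm k_*$, where
$\epsilon(\pi+k_*)=2\Delta$. The hyperfine couplings then enter through
$(A-B-2B\cos k_*)^2$. No selection rule removes the process. In the $S=2$
channel, the amplitude for absorbing one magnon and leaving the other at a
large distance $x$ is proportional to $|x|-a_2$, up to exponentially small
terms. Its Fourier transform is an analytic function with a double pole at
$k=0$, and can have only isolated zeros.

We now evaluate the amplitude in two cases where the dispersion is
relativistic, $\epsilon=\Delta\cosh\theta$ and $m=\Delta/v^2$. We normalize
states to $2\pi\delta(\theta-\theta')$. Let $F_1$ be the matrix element of
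${\cal O}$ between the ground state and one magnon, and $F_3$ that between two
magnons and one. The fast magnon has rapidity $\pm\theta_*$, with
$\cosh\theta_*=2$, and its phase space is $2/(\sqrt3\Delta)$. The two slow
rapidities give $2\pi T/\Delta$. Hence
\begin{equation}
S(0)\simeq{T\,{\rm e}^{-2\Delta/T}\over\sqrt3\,\pi\Delta^2}\,
\Bigl\langle\sum|F_3|^2\Bigr\rangle ,
\label{rel}
\end{equation}
where the sum is over the three spin labels and the average is over the thermal
motion of the slow pair.

For $J_2\ll J_1$ the magnons are three Majorana fermions $\xi^a$, and a fourth
fermion has mass $3\Delta$.\cite{shelton} The staggered field is a product of
Ising order and disorder fields. If the fermions are free, the leading process
absorbs a magnon of flavor $z$ and accelerates one of flavor $x$ or $y$, with
$|F_3|=|F_1|\coth(\theta_*/2)=\sqrt3|F_1|$.\cite{ivanov} There are four
assignments of the labels, so that $\sum|F_3|^2=12|F_1|^2$, and (\ref{rel})
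gives the Ivanov-Lee form. However, free fermions of different flavors pass
through each other at any velocity. This means that $a_1=\infty$, in violation
of (ii).

The resonance is removed by the marginal interaction
$-2\pi vg\,\vec J_R\cdot\vec J_L$ of each chain, where
$g\approx1/\ln(J_1/\Delta)$ at the scale of the gap.\cite{agsz} This coupling
is much larger than the marginal interchain coupling, which is of order
$J_2/J_1$. Its sum over the chains is
$-\pi vg(\vec I_R\cdot\vec I_L+\vec K_R\cdot\vec K_L)$, where $\vec I$ and
$\vec K$ are the sum and difference of the chain currents. The second term
contains the heavy fermion, and to first order it only renormalizes the magnon
mass. In the first term
$I^a=-{i\over2}\epsilon^{abc}\xi^b\xi^c$,\cite{shelton} which gives
\begin{equation}
H_{\rm int}=\pi vg\int dx\sum_{a<b}\kappa_a\kappa_b,\qquad
\kappa_a=-i\xi^a_R\xi^a_L .
\end{equation}
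For slow particles the mass operator $\kappa_a$ reduces to the density of
flavor $a$. Unlike magnons thus repel through $\pi vg\,\delta(x)$. This
potential acts in the even spatial wave, which has $S=1$. The $S=0,2$ pairs are
in the odd wave, which a weak interaction does not bind. Properties (i) and
(ii) therefore hold.

The relative motion is governed by $-\partial_x^2/m+\pi vg\,\delta(x)$. Its
even solution at energy $E=k^2/m$ is $\cos(k|x|+\vartheta)$, with
$\tan\vartheta=-\pi mvg/2k$. The conversion takes place at distances of order
$v/\Delta$, where this function equals $\cos\vartheta$ to leading order in $g$
and $kv/\Delta$. As in Watson's treatment of final-state
interactions,\cite{watson} $|F_3|^2$ is then multiplied by
\begin{equation}
\cos^2\vartheta={E\over E+T^*},\qquad T^*={\pi^2g^2\over4}\,\Delta .
\end{equation}
Averaging over $k$ with the weight ${\rm e}^{-E/T}$, we find
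\begin{equation}
S(0)\simeq{4\sqrt3\over\pi}\,{|F_1|^2\,T\over\Delta^2}\,{\rm e}^{-2\Delta/T}
\left[1-\sqrt{\pi y}\;{\rm e}^{y}\,{\rm erfc}\sqrt y\,\right],
\qquad y={T^*\over T}.
\label{cross}
\end{equation}
This holds for $g\ll1$, $T\ll\Delta$ and any $T/T^*$. The bracket tends to $1$
for $T\gg T^*$ and to $T/2T^*$ for $T\ll T^*$. In the latter limit
\begin{equation}
S(0)\simeq{8\sqrt3\over\pi^3g^2}\,{|F_1|^2\,T^2\over\Delta^3}\,
{\rm e}^{-2\Delta/T}.
\end{equation}
The free-fermion form thus requires $T^*\ll T\ll\Delta$. This window opens very
slowly as $J_2\to0$, since $g$ decreases only logarithmically. For $g=1/4$, as
an illustration, $T^*\approx0.15\Delta$, and the bracket is still only $0.34$
at $T=2T^*$.

An independent check is provided by the O(3) nonlinear $\sigma$-model, which
describes ladders and chains of large spin and has strongly interacting
magnons. Its three-particle form factor is known exactly.\cite{balog} Up to a
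phase it is
\begin{eqnarray}
&&{\pi^3\over2}F_1\,\psi(\theta_{12})\psi(\theta_{13})\psi(\theta_{23})
\bigl[\delta_{za_1}\delta_{a_2a_3}\theta_{32}
+\delta_{za_2}\delta_{a_1a_3}(\theta_{13}-2\pi i)
+\delta_{za_3}\delta_{a_1a_2}\theta_{21}\bigr],\nonumber\\
&&\psi(\theta)={\theta-i\pi\over\theta(2\pi i-\theta)}\tanh^2{\theta\over2},
\qquad\theta_{jl}=\theta_j-\theta_l .
\end{eqnarray}
We obtain $F_3$ by setting $\theta_1=\theta_*+i\pi$. For small $\theta_2$ and
$\theta_3$ we have $\psi(\theta_{23})\to-\theta_{23}/8$, which is the zero
predicted above for every spin channel. Each of the other two factors $\psi$
has modulus $3\theta_*/(\theta_*^2+\pi^2)$, and the squared bracket sums to
$4\theta_*^2+8\pi^2$. With $\langle\theta_{23}^2\rangle=2T/\Delta$,
Eq.~(\ref{rel}) becomes
\begin{equation}
S(0)\simeq
{27\sqrt3\,\pi^5\theta_*^4(\theta_*^2+2\pi^2)\over32(\theta_*^2+\pi^2)^4}\,
{|F_1|^2\,T^2\over\Delta^3}\,{\rm e}^{-2\Delta/T},
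\end{equation}
where $\theta_*=\ln(2+\sqrt3)$ and the numerical coefficient is $1.59$.

We turn to strong rung coupling, and set $J_2=1$ and $J_1=\lambda$. Let $n_i$
project on the triplet states of rung $i$, let ${\cal N}=\sum_in_i$, and let
$P_{ij}$ exchange the states of rungs $i$ and $j$. Define
\begin{equation}
Q=\sum_i\bigl[\hbox{$1\over2$}(1-P_{i,i+1})+n_in_{i+1}\bigr]\ge0 .
\end{equation}
We shall prove two statements for all sufficiently small $\lambda>0$. The first
is that on long rings with an even number $L$ of rungs there is a unitary $U$,
which preserves locality and all symmetries, such that $\tilde H=U^\dagger HU$
obeys
\begin{equation}
\Delta\,{\cal N}+c\lambda^2Q\le\tilde H\le E_m\,{\cal N}
\label{ineq}
\end{equation}
and leaves each sector ${\cal N}=n\le2/(3\lambda)$ invariant. Here $\Delta$ and
$E_m$ are the exact band edges of the ring, and $c$ and $C$ denote positive
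constants independent of $L$. The second statement concerns the weight
$W=\int_{-\omega_0}^{\omega_0}S(\omega)d\omega/2\pi$ in the infinite ladder.
For every odd Hermitian quasi-local operator ${\cal O}$ and every
$0<\omega_0<\delta$,
\begin{equation}
\limsup_{T\to0}\,T\ln W\le-N\Delta+\omega_0 ,
\label{bound}
\end{equation}
and $N\Delta$ cannot be replaced by any larger energy. General stability
theorems confine the $n$-th band to a width of order $n\lambda$,\cite{yarotsky}
but they do not exclude binding and hence do not determine $N\Delta$.

We call an operator quasi-local if, for every $r$ and $p$, it differs by at
most $C_pr^{-p}$ in norm from an operator on $r$ consecutive rungs about a
fixed center. A local sum is a sum of the translates of such an operator. It is
$O(\lambda^j)$ if its norm per rung and all $C_p$ are. For a function $f$, let
$X^f$ have the matrix elements $X_{\mu\nu}f(E_\mu-E_\nu)$ between energy
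eigenstates, so that $X^f$ is a time average of $X$. We use the following
consequences of the Lieb-Robinson bound.\cite{flow} Quasi-locality is
preserved, uniformly in $L$, by time averages with rapidly decreasing weights,
by commutators with local sums, by unitary flows generated by local sums, and
by derivatives of these operations with respect to $\lambda$. The results on
two rings longer than $r$ agree up to $O(r^{-p})$. In particular, the band
edges converge as $L\to\infty$.

Denote the rung states by $s$ and $t_a$, the product of rung singlets by
$\Omega$, and the two-rung singlet $3^{-1/2}\sum_at_at_a$ by $\sigma$. Exchange
of the legs is $(-1)^{\cal N}$. Up to a constant $H={\cal N}+\lambda V$, with
$V=V_0+V_2+V_2^\dagger$ and
\begin{equation}
V_0=\hbox{$1\over2$}\sum_i(h_i+\vec M_i\cdot\vec M_{i+1}),\qquad
V_2=\hbox{$\sqrt3\over2$}\sum_i|\sigma\rangle\langle ss|_{i,i+1}.
\end{equation}
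Here $h_i$ exchanges a triplet and a singlet on the bond $(i,i+1)$. On two
triplets of total spin $0,1,2$ we have $\vec M_i\cdot\vec M_{i+1}=-2,-1,1$.
Hence $\pm V_0\le{\cal N}$, bond by bond.

For $U$ we take the quasi-adiabatic continuation of Hastings and
Wen.\cite{flow} Let $\phi$ be smooth and even, with $\phi(0)=1$ and support in
$|\omega|<1/2$, and solve $dU/d\lambda=GU$, $U(0)=1$, with
\begin{equation}
G_{\mu\nu}=-V_{\mu\nu}\,{1-\phi(E_\mu-E_\nu)\over E_\mu-E_\nu}.
\end{equation}
Then $G$ is a local sum, and $d(U^\dagger HU)/d\lambda=U^\dagger V^\phi U$ up
to a constant. The flow transports the projector on any group of levels that
stays at least $1/2$ away from the other levels of the same parity. For fixed
$L$ and $\lambda\to0$ this applies to every band, so that all Taylor
coefficients of $\tilde H$ conserve ${\cal N}$. Since
$G=-(V_2-V_2^\dagger)/2$ at $\lambda=0$, the conserving terms are
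\begin{equation}
\tilde H={\cal N}+\lambda V_0
+\hbox{$1\over2$}\lambda^2[V_2,V_2^\dagger]+O(\lambda^3)+{\rm const}.
\label{expand}
\end{equation}

Two estimates control the remainders. Suppose first that a Hermitian local sum
$R$ annihilates all states with at most $j$ triplets. Let $e_i$ be the map that
takes the expectation value of an operator in the singlet of rung $i$. For an
interval $Y=[a,b]$ no longer than $L/3$ put
\begin{equation}
R_Y=(1-e_a)(1-e_b)\prod_{i\notin Y}e_i\,R ,
\label{moebius}
\end{equation}
with a single factor $1-e_a$ if $a=b$. Only those terms of $R$ that reach both
$a$ and $b$ survive, so that $\|R_Y\|\le C_p|Y|^{-p}$. Each term in the
expansion of (\ref{moebius}) is a matrix element of $R$ between states with
singlets outside some part of $Y$. Hence $R_Y$ annihilates all states with at
most $j$ triplets in $Y$. The sum over $Y$ telescopes to $R$, apart from a
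remainder of norm $O(L^{-p})$ which we assign to the whole ring. For $j=0$ this
gives
\begin{equation}
\pm R\le\sum_Y\|R_Y\|\sum_{i\in Y}n_i\le C{\cal N}.
\label{est1}
\end{equation}

Suppose next that $R$ is invariant under reflections and spin rotations,
preserves the one-triplet sector, and annihilates $\Omega$ and the one-triplet
states of zero momentum. Its one-triplet eigenvalue is
$\sum_d\rho_d(1-\cos dk)$, with $\rho_d=O(d^{-p})$. Subtracting
${1\over2}\sum_{i,d}\rho_d(1-P_{i,i+d})$ leaves a local sum with $j=1$, which
is bounded by $\sum_{i,d}C_pd^{-p}n_in_{i+d}$. Writing a distant exchange as a
product of neighboring ones, we have for any state $\Psi$
\begin{eqnarray}
\|(1-P_{i,i+d})\Psi\|&\le&2\sum_{l=i}^{i+d-1}\|(1-P_{l,l+1})\Psi\|,\nonumber\\
\|n_in_{i+d}\Psi\|&\le&\|n_in_{i+1}\Psi\|+\|(1-P_{i+1,i+d})\Psi\| .
\end{eqnarray}
On squaring and summing over $i$, both left-hand sides are bounded by
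$Cd^2\langle\Psi|Q|\Psi\rangle$. Therefore
\begin{equation}
\pm R\le CQ .
\label{est2}
\end{equation}

As long as the gap of $H$ exceeds $1/2$, we have $\tilde H\Omega=0$. We can
then apply (\ref{est1}) to $\tilde H-{\cal N}-\lambda V_0$, with the result
\begin{equation}
(1-u){\cal N}\le\tilde H\le(1+u){\cal N},\qquad u=\lambda+C\lambda^2 .
\end{equation}
The gap is then at least $1-u$, and by continuity it cannot reach $1/2$ for
small $\lambda$. By the min-max principle in each parity sector, the levels
that start from ${\cal N}=n$ lie in $[n(1-u),n(1+u)]$. The bands $n$ and $n+2$
are separated by at least $2-2(n+1)u$, which exceeds $1/2$ for
$n\le2/(3\lambda)$. These sectors are therefore invariant under $\tilde H$.

For the upper bound in (\ref{ineq}), write
$\epsilon(0){\cal N}-\tilde H=\lambda({\cal N}-V_0)+O(\lambda^2)$. On a bond
with one triplet, ${\cal N}-V_0$ and $Q$ have the same bond term. On two
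triplets with $S=0,1,2$ their bond terms are $2,{3\over2},{1\over2}$ and
$1,2,1$, respectively. Hence ${\cal N}-V_0\ge Q/2$. The remainder satisfies
(\ref{est2}), so that
$\epsilon(0){\cal N}-\tilde H\ge(\lambda/2-C\lambda^2)Q\ge0$. In particular
$E_m=\epsilon(0)$.

The lower bound is more delicate, because a singlet pair is on the verge of
binding at first order. Multiply the triplet states of rung $i$ by $(-1)^i$.
This reverses the sign of $h_i$ and moves $k=\pi$ to zero, and it is in this
basis that $Q$ in (\ref{ineq}) is defined. Evaluating the commutator in
(\ref{expand}) gives $\epsilon(\pi)=1-\lambda+\lambda^2/2+O(\lambda^3)$ and
\begin{equation}
\tilde H-\epsilon(\pi){\cal N}=\lambda\sum_iK_i+\lambda^2\sum_iR_i+O(\lambda^3).
\end{equation}
The bond operator $K_i\ge0$ equals ${1\over2}(1-P_{i,i+1})$ on one triplet, and
$0,{1\over2},{3\over2}$ on two triplets with $S=0,1,2$. On rungs $1,2,3$,
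\begin{eqnarray}
R_1&=&\hbox{$1\over8$}(n_1+n_3)
-\hbox{$1\over8$}\sum_a\bigl(|t_ass\rangle\langle sst_a|+{\rm h.c.}\bigr)
\nonumber\\
&&+\hbox{$3\over8$}\bigl(|\sigma\rangle\langle\sigma|_{12}-n_1n_2\bigr)
+\hbox{$3\over8$}\bigl(|\sigma s\rangle\langle s\sigma|+{\rm h.c.}\bigr).
\end{eqnarray}
The null space of $K_1+K_2$ on three rungs has dimension five. It is spanned by
$|sss\rangle$, the three uniform one-triplet states, and the uniform
superposition $|z\rangle$ of the three placements of a singlet pair of
triplets. Three triplets do not occur, since they cannot form singlets on both
bonds. The first four states are annihilated by $R_1$ and by the bond term of
$Q$, while
\begin{equation}
\langle z|R_1|z\rangle=\hbox{$1\over3$}
\bigl[\hbox{$1\over8$}(1+2+1)+2\cdot\hbox{$3\over8$}\bigr]
=\hbox{$5\over12$}>0 .
\end{equation}
For a large enough constant $b$, the matrix $b(K_1+K_2)+R_1$ is therefore
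positive definite on the complement of those four states. It follows that
$2b\sum_iK_i+\sum_iR_i\ge cQ$. Applying (\ref{est2}) to the remainder,
\begin{equation}
\tilde H-\epsilon(\pi){\cal N}\ge
\lambda(1-2b\lambda)\sum_iK_i+(c\lambda^2-C\lambda^3)Q .
\end{equation}
This shows that $\Delta=\epsilon(\pi)$ and completes the proof of (\ref{ineq}).

Since $E_m-\Delta=2\lambda+O(\lambda^3)$, we have $N=1/(2\lambda)+O(1)$. All
sectors up to $N+1$ are thus invariant, and (i) follows. The term $Q$ shows
that a sufficiently weak added attraction of short range would still produce no
state below a threshold, which is property (ii).

To prove (\ref{bound}) we transform all operators with $U$, and let
$L\to\infty$ before $\beta=1/T\to\infty$. Constants may now depend on
$\lambda$. Fix a small $\eta>0$ and put $r=\lceil{\rm e}^{\eta\beta}\rceil$.
Errors $O(r^{-p})$ are then smaller than any prescribed exponential in $\beta$,
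and we omit them. Let $w_n(r)$ be the thermal probability of finding at least
$n$ triplets in a window of $r$ rungs. If a quasi-local $X$ annihilates all
states with fewer than $n$ triplets, applying $e_i$ to every rung outside the
window gives an operator with the same property inside it. Hence
\begin{equation}
\langle X^\dagger X\rangle\le2\|X\|^2w_n(r).
\label{window}
\end{equation}
We also use detailed balance: if $X$ raises the energy by at most $E$, then
\begin{equation}
\langle X^\dagger X\rangle\le{\rm e}^{\beta E}\langle XX^\dagger\rangle .
\label{kms}
\end{equation}

Choose $\omega_0<\omega_1<\delta$ and a smooth even $f$ that equals $1$ for
$|\omega|\le\omega_0$ and vanishes for $|\omega|\ge\omega_1$. Then
$W\le\langle({\cal O}^f)^2\rangle$. Let ${\cal O}_+$ be the part of ${\cal O}$
that raises ${\cal N}$ by one, and put $X=({\cal O}_+)^f$. By (\ref{ineq}), a
state with $n\le N-1$ triplets loses an energy of at least $\delta$ if $n$ is
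lowered. It gains at least $(n+3)\Delta-nE_m>\delta$ if $n$ is raised by three
or more. Both ${\cal O}^f-X$ and $X^\dagger$ therefore annihilate all such
states. Equations (\ref{window}) and (\ref{kms}) give
\begin{equation}
W\le C{\rm e}^{\beta\omega_1}w_N(r).
\label{step1}
\end{equation}

Next we need a rough bound on $w_{N+1}(3r)$. Cut out $L'=20r$ rungs centered on
the window, and close this piece and the rest into two separate rings. The new
Hamiltonian $H'$ satisfies $\|H-H'\|\le6\lambda$. Quantum belief
propagation\cite{qbp} gives
${\rm e}^{-\beta H}=\Lambda{\rm e}^{-\beta H'}\Lambda^\dagger$, where
$\|\Lambda^{\pm1}\|\le{\rm e}^{\beta\|H-H'\|/2}$, and $\Lambda$ acts within a
distance $r$ of the cuts up to an error ${\rm e}^{C\beta-cr/\beta}$. Up to
negligible errors, the projector that defines $w_{N+1}(3r)$ commutes with
$\Lambda$ and agrees with its counterpart on the small ring. Its expectation
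value is thus at most ${\rm e}^{12\lambda\beta}$ times that on the small ring.
There we count states, using (\ref{ineq}) in the invariant subspace
${\cal N}\ge N+1$:
\begin{equation}
w_{N+1}(3r)\le C{\rm e}^{12\lambda\beta}\sum_{n\ge N+1}
\bigl(3L'{\rm e}^{-\beta\Delta}\bigr)^n\le{\rm e}^{-\beta N\Delta}.
\label{step2}
\end{equation}
The last step holds for large $\beta$ if $12\lambda+(N+1)\eta<\Delta$.

We can now bound $w_N(r)$ without the loss caused by the cuts. For each of the
at most $(3r)^N$ configurations $\alpha$ of exactly $N$ triplets in the window,
let $Z=|s\cdots s\rangle\langle\alpha|$ act on the window. The probability of
$\alpha$ is $\langle Z^\dagger Z\rangle$. Acting on states with at most $N$
triplets in all, $Z$ can only produce $\Omega$, and it then lowers the energy
by at least $N\Delta$. Let $f_1$ be a smooth step that vanishes below
$-N\Delta+\eta$ and equals $1$ above $-N\Delta+2\eta$. Its time kernel
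decreases rapidly, and is singular only through a $\delta$-function and a
principal value at $t=0$. Since $\|[\tilde H,Z]\|\le Cr$, the operator
$Z^{f_1}$ has norm at most $Cr$ and is localized in a window of $3r$ rungs. It
annihilates all states with at most $N$ triplets, so that (\ref{window}) and
(\ref{step2}) apply to it. The rest, $Z-Z^{f_1}$, lowers the energy by at least
$N\Delta-2\eta$, so that (\ref{kms}) applies to it. Summing over $\alpha$ and
adding $w_{N+1}(r)$, we get
\begin{equation}
w_N(r)\le Cr^{N+2}\,{\rm e}^{-\beta(N\Delta-2\eta)} .
\end{equation}
Inserting this in (\ref{step1}), and letting $\eta\to0$ and
$\omega_1\to\omega_0$, proves (\ref{bound}).

To see that $N\Delta$ is optimal, take a large but fixed window. Let $\alpha$
now consist of $N$ broad, well separated wave packets at the bottom of the
band. Let $\alpha'$ consist of $N-1$ such packets with energy $N\Delta/(N-1)$,
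which lies in the band. With singlets outside the window,
$\|(\tilde H-N\Delta)\alpha\|$ and $\|(\tilde H-N\Delta)\alpha'\|$ can be made
arbitrarily small. Take ${\cal O}=|\alpha'\rangle\langle\alpha|+{\rm h.c.}$, and
a smooth even $f$ with $0\le f\le f(0)=1$ and support in $|\omega|<\omega_0$.
Let $Z=(|\alpha\rangle\langle s\cdots s|)^{f_2}$, where
$f_2(\omega)=f(\omega-N\Delta)$. Then $X={\cal O}^fZ$ maps $\Omega$ nearly onto
$\alpha'$, and raises the energy by at most $N\Delta+2\omega_0$. By
(\ref{kms}),
\begin{equation}
\|Z\|^2\,W\ge\langle XX^\dagger\rangle\ge
{\rm e}^{-\beta(N\Delta+2\omega_0)}\langle X^\dagger X\rangle .
\end{equation}
The energy per rung is at most $T\ln4$, so the triplet density vanishes as
$T\to0$ by (\ref{ineq}). Hence $\langle X^\dagger X\rangle\to\|X\Omega\|^2>0$.
Since $\omega_0$ is arbitrarily small, no larger energy can replace $N\Delta$
in (\ref{bound}).

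We conclude that the activation energy of the staggered relaxation is a
staircase in the rung coupling. From the second-order band edges
$J_2\pm J_1+J_1^2/2J_2$ we estimate that $N$ increases to $3$, $4$ and $5$ at
$J_2/J_1\approx2.8$, $4.9$ and $6.9$. The rate at $J_2/J_1=5$, which was
reported to vanish,\cite{naef} should thus go as $T^8{\rm e}^{-4\Delta/T}$. For
$J_2\gg J_1$ we have $N\Delta=J_2^2/2J_1+O(J_2)$, which exceeds the
susceptibility gap by an arbitrarily large factor. Our proof does not give a
numerical value for the largest allowed $J_1/J_2$, and at intermediate
couplings (i) and (ii) remain inputs. For $N\ge3$ we have also not excluded an
accidental zero of $\Gamma_N$ for the particular hyperfine operator. Such a
zero would make the rate still smaller and would not affect (\ref{bound}).

For SrCu$_2$O$_3$, the processes proposed in Ref.~\onlinecite{sds} have the
limiting form $T^2{\rm e}^{-2\Delta/T}$. Their Arrhenius slope is $2\Delta+2T$,
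compared with $2\Delta+T$ for free fermions. Including a staggered term has
already been found to lower the gap fitted to $1/T_1$ from $700$K to about
$520$K,\cite{naef} and the steeper form should act in the same direction. We
have not refitted the data. They extend to $T\approx0.7\Delta$, where
corrections such as the crossover in (\ref{cross}) will be important.

\end{document}
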